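\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\title{Exact thresholds of initial data for solvability\\
of the Hardy parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of
$\partial_tu+(-\Delta)^{\theta/2}u=|x|^{-\gamma}u^p$, $0<\theta\le2$,
whose initial datum is a measure. For all $p>1$ and all existence times,
we give an explicit condition on the datum that is necessary and sufficient
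for solvability up to a constant factor. At the critical exponents we remove
this factor: the largest admissible amplitude is given exactly by the norm of
a linear operator. For compactly supported data away from the origin, we show
that the local threshold equals that of the Fujita equation for a reweighted
datum. As a consequence, we determine the sharp constants in the optimal
singularities of Hisa and Takahashi, in closed form in the critical cases.
\end{abstract}

\section{Introduction}
This paper concerns nonnegative solutions of the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
 &\partial_tu+(-\Delta)^{\theta/2}u=|x|^{-\gamma}u^p
 &&\mbox{ in }\RN\times(0,T),\\
 &u(\cdot,0)=\mu&&\mbox{ in }\RN,
\end{aligned}
\right.
\end{equation}
where $N\ge1$, $0<\theta\le2$, $p>1$, $0\le\gamma<\min\{\theta,N\}$,
$0<T\le\infty$ and $\mu$ is a nonnegative Radon measure.
For $\gamma=0$ this is the Fujita equation.
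Our aim is to decide which $\mu$ are admissible, and to find the precise
amplitude at which solvability is lost. Throughout, put
\[
 n:=\frac1{p-1},\qquad p_F:=1+\frac\theta N,\qquad
 p_\gamma:=1+\frac{\theta-\gamma}N,
\]
\[
 \varphi(x):=|x|^{-N}\bigl(\log(e+|x|^{-1})\bigr)^{-n-1}\chi_{\{|x|\le1\}}.
\]

Let us review what is known. Hisa and Takahashi \cite{HT} constructed local
solutions for the data
\begin{equation}\label{eq:profiles}
 c|z|^{\gamma n}\varphi(x-z)\ \ (p=p_F),\qquad
 c|z|^{\gamma n}|x-z|^{-\theta n}\ \ (p>p_F),\qquad
 c\varphi(x)\ \ (p=p_\gamma),
\end{equation}
where $z\ne0$ and $c$ is small. They also treated Dirac masses and the
singularity $|x|^{-(\theta-\gamma)n}$ of \cite{STW}.
Hisa and Sier\.z\c{e}ga \cite{HS} proved nonexistence for large $c$, under the
assumption $\gamma<\theta(p-1)$ if $\theta<2$. The two ranges of $c$ are
separated by an unspecified factor. The same is true of the results for
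$\gamma=0$ in \cite{HI,IIK}. Later work on $\gamma>0$ gives existence in
weighted Lebesgue spaces \cite{CIT}, in Herz spaces \cite{Dr} and, for general
nonlinearities, in uniformly local spaces \cite{Ts}.

For general data, Baras and Pierre \cite{BP} found an exact but implicit
criterion, in which $\mu$ is tested against a nonlinear functional of all
space-time test functions. For $\gamma=0$, $\theta=2$ and $T=\infty$,
Nguyen \cite{Ng} and Diebou and Phuc \cite{DP} obtained capacitary conditions
that characterize solvability up to a constant factor, in the spirit of
Kalton and Verbitsky \cite{KV}. At $p=p_F$, with $\gamma=0$ and $\theta=2$,
Torebek \cite{To} recently constructed a positive solution with zero initial
trace and computed the constants in its asymptotics. To our knowledge, the
threshold value of $c$ for the datum $c\varphi$ has not been determined,
even for the classical Fujita equation.

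We now fix the notation for our results. Solutions are understood in the sense
of Definition~\ref{def:sol}. Set
\[
 \Lambda_T(\mu):=\sup\{\lambda\ge0:\mbox{\eqref{eq:main} with datum
 $\lambda\mu$ is solvable on $[0,T)$}\},\qquad
 \Lambda(\mu):=\sup_{T>0}\Lambda_T(\mu),
\]
and write $\Lambda^F$ for $\Lambda$ when $\gamma$ is replaced by $0$.
Let $S(t)=e^{-t(-\Delta)^{\theta/2}}$ and let $G(x,t)$ be its kernel.
Let $A_T(\mu)\in[0,\infty]$ be the best constant in
\begin{equation}\label{eq:A}
 \int_0^T\!\!\int_{\RN}|x|^{-\gamma}[S(t)(f\mu)]^p\,dxdt
 \le A_T(\mu)\int_{\RN}f^p\,d\mu\qquad(f\ge0),
\end{equation}
and put
\begin{align*}
 M_T(\mu)&:=\sup_{x\in\RN,\ 0<t<T}
 t\,(|x|+t^{1/\theta})^{-\gamma}[S(t)\mu](x)^{p-1},\\
 K_T(\mu)&:=\sup_{r_Q^\theta\le T,\ \mu(Q)>0}\ \frac1{\mu(Q)}
 \sum_{Q'\subset Q}r_{Q'}^{\theta-N(p-1)}|x_{Q'}|^{-\gamma}\mu(Q')^p .
\end{align*}
Here $Q,Q'$ are standard dyadic cubes, and $Q$ has side $r_Q$ and center $x_Q$.
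Finally, set $B_T(\mu):=T^{1-\gamma/\theta}[S(T)\mu](0)^{p-1}$ if $\theta<2$,
$\gamma\ge\theta(p-1)$ and $T<\infty$, and $B_T(\mu):=0$ otherwise.
These four quantities are homogeneous of degree $p-1$ in $\mu$.
The symbol $\asymp$ denotes a two-sided bound with constants depending only on
$N,\theta,p,\gamma$.

The first theorem requires no assumption on the datum.

\begin{theorem}\label{th:crit}
There is $C_*=C_*(N,\theta,p,\gamma)$ such that the following hold for every
$0<T\le\infty$ and every nonnegative Radon measure $\mu$.
\begin{itemize}
\item[\rm(i)] If \eqref{eq:main} is solvable on $[0,T)$, then
$(p-1)A_T(\mu)\le1$ and $M_T(\mu)\le C_*$.
\item[\rm(ii)] If $(p-1)A_T(\mu)+C_*M_T(\mu)^{1/\max\{p,2\}}\le1$, then
\eqref{eq:main} is solvable on $[0,T)$.
\item[\rm(iii)] $\Lambda_T(\mu)\asymp(K_T(\mu)+B_T(\mu))^{-n}$.
\end{itemize}
\end{theorem}

The coefficient of $A_T$ is the same in (i) and (ii), and this leads to an
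exact formula. Let $A_0$ and $M_0$ be the limits of $A_T$ and $M_T$ as
$T\downarrow0$.

\begin{theorem}\label{th:exact}
If $M_0(\mu)=0$, then
\begin{equation}\label{eq:exact}
 \Lambda(\mu)=\bigl((p-1)A_0(\mu)\bigr)^{-n}.
\end{equation}
Moreover, \eqref{eq:exact} holds for every $\mu=\nu+\phi$, with $\nu\ge0$ a
finite measure and $0\le\phi\in L^\infty(\RN)$, in each of the cases
\[
 {\rm(a)}\ \ p=p_\gamma\ \mbox{(which includes $\gamma=0$, $p=p_F$)};\qquad
 {\rm(b)}\ \ p=p_F\ \mbox{ and }\ 0\notin\supp\nu .
\]
\end{theorem}

\begin{remark}
Formula \eqref{eq:exact} is false without some hypothesis.
Take $\gamma=0$, $\theta=p=2$, $N\ge7$ and $\mu=|x|^{-2}$.
Since $\int_0^\infty\|S(t)\nu\|_2^2dt=\frac12\|\nu\|_{\dot H^{-1}}^2$,
Hardy's inequality gives $A_0(\mu)^{-1}\ge(N-2)^2/2$.
On the other hand, Lemma~\ref{lem:nec}\,(i) with $f=1$ and Jensen's inequality
show that $\lambda tS(t)\mu\le1$ for small $t$ if $\lambda\mu$ is admissible.
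As $t[S(t)\mu](0)=1/(2(N-2))$, we get $\Lambda(\mu)\le2(N-2)<A_0(\mu)^{-1}$.
\end{remark}

The guiding idea of \cite{HT} is that \eqref{eq:main} behaves like the Fujita
equation away from the origin. Our next result turns this into an identity,
for every $p>1$.

\begin{theorem}\label{th:transfer}
Let $\nu\ge0$ be a Radon measure with compact support in $\RN\setminus\{0\}$,
and let $0\le\phi\in L^\infty(\RN)$. Then
$\Lambda(\nu+\phi)=\Lambda^F(|x|^{-\gamma n}\nu)$.
\end{theorem}

We turn to the data \eqref{eq:profiles}. Let $s_N:=2\pi^{N/2}/\Gamma(N/2)$.
For $p=p_\gamma$, set
\[
 a_\gamma:=\int_{\RN}|x|^{-\gamma}G(x,1)^p\,dx,\qquad
 c_\gamma:=\frac1{p\,s_N}\bigl(\theta p(p-1)a_\gamma\bigr)^{-n}.
\]
In particular, $c_0$ is computed with $\gamma=0$ and $p=p_F$.
For $p>p_F$, set $\ell_*:=\Lambda^F(|x|^{-\theta n})$.
This number is positive and finite by \cite{HI}. It is the threshold for
forward self-similar solutions of the Fujita equation, which for $\theta=2$
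has been studied by Naito \cite{Na}, among others.
We say that $p$ is in the \emph{Joseph--Lundgren subcritical range} if either
$(N-\theta)p\le N+\theta$, or $(N-\theta)p>N+\theta$ and
\[
 p\,\frac{\Gamma(\frac{N-\theta n}2)\Gamma(\frac{\theta+\theta n}2)}
 {\Gamma(\frac{\theta n}2)\Gamma(\frac{N-\theta-\theta n}2)}
 >\frac{\Gamma(\frac{N+\theta}4)^2}{\Gamma(\frac{N-\theta}4)^2}.
\]
For $\theta=2$ and $N\le10$, every $p>1$ is in this range.

\begin{theorem}\label{th:profile}
Let $c>0$ and $C_0\ge0$.
\begin{itemize}
\item[\rm(i)] Let $p=p_F$, $z\ne0$ and
$\mu=c|z|^{\gamma n}\varphi(\cdot-z)+C_0$.
Then \eqref{eq:main} has a local solution if and only if $c\le c_0$.
\item[\rm(ii)] Let $p=p_\gamma$ and $\mu=c\varphi+C_0$.
Then \eqref{eq:main} has a local solution if and only if $c\le c_\gamma$.
\item[\rm(iii)] Let $p>p_F$, $z\ne0$ and
$\mu=c|z|^{\gamma n}|\cdot-z|^{-\theta n}+C_0$.
Then \eqref{eq:main} has a local solution if $c<\ell_*$, and has none if
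$c>\ell_*$. In the Joseph--Lundgren subcritical range it has one for
$c=\ell_*$ as well.
\end{itemize}
\end{theorem}

\begin{remark}
For $\theta=2$ we have $a_0=(4\pi)^{-1}p_F^{-N/2}$, and hence
\[
 c_0=\tfrac12\,\Gamma(N/2)\,N^{N/2}\,(1+2/N)^{(N^2-2N-4)/4}.
\]
For example, $c_0=1/2$ in the plane.
\end{remark}

\begin{remark}
Two borderline questions are not settled here. One is the case $c=\ell_*$ of
(iii) outside the Joseph--Lundgren subcritical range. The other is the
solvability of a general datum with $\Lambda(\mu)=1$.
\end{remark}

The main step is Theorem~\ref{th:crit}\,(ii). We attach to each point $\eta$ a
factor $g(\eta,t)$ recording the growth of the mass that starts at $\eta$, and
bound the solution by a small perturbation of $S(t)(g(\cdot,t)\mu)$. We then
insert this factor into \eqref{eq:A}. The resulting estimate for $g$ closes
because $(p-1)A_T<1$. The other tools are adapted from known ones:
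concave changes of the unknown \cite{BC,BCMR,GV}, the dyadic Carleson embedding
theorem and its proof by convexity (see \cite{NTV}), the 3P inequality
\cite{BJ}, and Weissler's $L^p$ iteration \cite{We}.

Section~\ref{sec:pre} collects facts on the integral equation and the kernel.
Theorem~\ref{th:crit} is proved in Section~\ref{sec:crit}, and
Theorems~\ref{th:exact} and \ref{th:transfer} in Section~\ref{sec:exact}.
Sections~\ref{sec:log} and \ref{sec:power} contain the proof of
Theorem~\ref{th:profile}. In Section~\ref{sec:zT} we find the optimal
dependence on $z$ and $T$ in \cite[Theorem 1.1]{HT} for $p\le p_F$.

\section{Preliminaries}\label{sec:pre}
We write $V(x):=|x|^{-\gamma}$, $h(t):=S(t)\mu$,
$\|F\|_V:=(\int V|F|^pdx)^{1/p}$ and
\[
 D[F](t):=\int_0^tS(t-s)F(s)\,ds .
\]
We assume $\mu\ne0$. In Sections \ref{sec:pre}, \ref{sec:crit} and
\ref{sec:zT}, the constants $C$ depend only on $N,\theta,p,\gamma$ and on the
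exponent $\alpha$ introduced below.

\subsection{Integral equation}
\begin{definition}\label{def:sol}
A measurable function $u\ge0$ is a solution of \eqref{eq:main} on $[0,T)$ if
$u<\infty$ and $u=h+D[Vu^p]$ a.e.\ in $\RN\times(0,T)$.
It is a supersolution if the same holds with $\ge$ in place of $=$.
A local solution is a solution on $[0,T)$ for some $T>0$.
\end{definition}

The iterates $u_0=0$, $u_{k+1}=h+D[Vu_k^p]$ increase and lie below every
supersolution. Thus, if a supersolution exists, their limit is the minimal
solution (cf.\ \cite[Lemma 2.2]{HS}). This limit is lower semicontinuous and
satisfies the equation everywhere, with values in $(0,\infty]$.
In that case $h$ is finite a.e., and so it is finite, positive and continuous
in $\RN\times(0,T)$.

\begin{lemma}\label{lem:chain}
Let $u$ be the minimal solution on $[0,T)$. Let $f$ be a Borel function with
$0<\inf f\le\sup f\le1$, and set $F(t):=S(t)(f\mu)$.
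If $\Psi\in C^1([1,\infty))$ is bounded, concave and nondecreasing, then
\[
 F\Psi(u/F)\ge S(t)\bigl(f\Psi(1/f)\mu\bigr)+D[\Psi'(u/F)Vu^p]
 \quad\mbox{in }\RN\times(0,T).
\]
\end{lemma}

\begin{proof}
Take $0\le g\in C_c(\RN\times(0,T))$, and put $v:=(h+D[g])/F\ge1$,
$\Theta(t):=F\Psi(v)$ and $\Theta(0):=f\Psi(1/f)\mu$. Let $0\le s<s'<T$ and
$I:=\int_s^{s'}S(s'-r)g(r)dr$. We apply Jensen's inequality to the probability
measure $G(x-y,s'-s)F(y,s)dy/F(x,s')$, where $F(y,0)dy$ means $f\,d\mu$.
Together with the concavity of $\Psi$, it gives
\[
 S(s'-s)\Theta(s)\le F(s')\Psi\Bigl(v(s')-\frac I{F(s')}\Bigr)
 \le\Theta(s')-\Psi'(v(s'))I .
\]
Apply $S(t-s')$, sum over a partition of $[0,t]$, and let the mesh tend to $0$.
Since $v$ and $g$ are continuous, Fatou's lemma yields
$\Theta(t)\ge S(t)\Theta(0)+D[\Psi'(v)g]$.
If $g\le Vu^p$, then $v\le u/F$, so $\Psi(v)\le\Psi(u/F)$ and
$\Psi'(v)\ge\Psi'(u/F)$. By lower semicontinuity we may let $g$ increase to
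$Vu^p$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nec}
Suppose that \eqref{eq:main} is solvable on $[0,T)$.
\begin{itemize}
\item[\rm(i)] For every Borel $f\ge0$, the function $F(t)=S(t)(f\mu)$
satisfies $(p-1)D[VF^p]\le S(t)(f^p\mu)$ in $\RN\times(0,T)$.
\item[\rm(ii)] For $0<\lambda<1$, the minimal solution with datum $\lambda\mu$
is at most $(\lambda^{1-p}-1)^{-n}h$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f$ as in Lemma~\ref{lem:chain}, take $\Psi(v)=-v^{1-p}$ to get (i).
The general case follows by homogeneity and approximation with
$\min\{f,k\}+1/k$. For (ii), take $f=1$ and
$\Psi(v)=(\lambda^{1-p}-1+v^{1-p})^{-n}$. Then $\Psi(1)=\lambda$, and
$\Psi'=(\Psi/v)^p$ is decreasing. Hence $h\Psi(u/h)$ is a supersolution with
datum $\lambda\mu$.
\end{proof}

\subsection{Estimates on the heat kernel}
For $\alpha>0$, put
\[
 \br xt:=1+t^{-1/\theta}|x|,\qquad
 P_\alpha(x,t):=t^{-N/\theta}\br xt^{-N-\alpha}.
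\]
Let $P:=P_\beta$, where $\beta:=\theta$ if $\theta<2$ and $\beta:=2+\gamma n$
if $\theta=2$. The kernel $G$ is positive, self-similar and radially
decreasing, and it satisfies (see \cite{BJ} for $\theta<2$)
\begin{equation}\label{eq:G}
 G+t^{1/\theta}|\nabla G|+t|\partial_tG|\le CP,\qquad\qquad
 P\le CG\ \mbox{ if }\theta<2 .
\end{equation}
We also set
\[
 Z(x,t):=t^{-n}(|x|+t^{1/\theta})^{\gamma n},\qquad
 \omega:=VZ^{p-1}\le Ct^{-1}(1+t^{\gamma/\theta}V).
\]
The function $Z$ decreases in $t$, and $M_T(\mu)$ is the least $M$ such that
$h\le M^nZ$ for $t<T$. Since $\gamma<N$, splitting the integral at
$|y|=(|x|+t^{1/\theta})/2$ gives
\begin{equation}\label{eq:PV}
 \int P_\alpha(x-y,t)V(y)\,dy\le C(|x|+t^{1/\theta})^{-\gamma}.
\end{equation}
Consequently,
\begin{equation}\label{eq:Pom}
 \int P_\alpha(x-y,t)\,\omega(y,s)\,dy\le Cs^{-1}(s/t)^{\gamma/\theta}
 \qquad(0<t\le s).
\end{equation}

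\begin{lemma}\label{lem:energy}
Let $r$ be a power of $2$ with $r/2\le t^{1/\theta}\le2r$.
For every Radon measure $\nu\ge0$, the three quantities
\[
 \|S(t)\nu\|_V^p,\qquad\|P_\alpha(t)*\nu\|_V^p,\qquad
 \sum_{r_Q=r}r^{-N(p-1)}|x_Q|^{-\gamma}\nu(Q)^p
\]
are bounded by constant multiples of each other.
\end{lemma}

\begin{proof}
On $Q$ we have $S(t)\nu\ge C^{-1}r^{-N}\nu(Q)$ and $|x|\le2|x_Q|$.
So the first quantity controls the third. Next,
$P_\alpha(t)*\nu\le C\sum_QP_\alpha(\cdot-x_Q,t)\nu(Q)$ and
$\sum_QP_\alpha(\cdot-x_Q,t)\le Cr^{-N}$. By H\"older's inequality,
\[
 (P_\alpha(t)*\nu)^p\le Cr^{-N(p-1)}\sum_QP_\alpha(\cdot-x_Q,t)\nu(Q)^p .
\]
By \eqref{eq:PV}, the third quantity therefore controls the second for every
$\alpha$, and it controls the first because $G\le CP$.
Finally, the lower bound on $Q$ also holds for $P_\alpha(t)*\nu$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Set $\Delta:=|G(x-y,t-s)-G(x-\eta,t)|+|P(x-y,t)-P(x-\eta,t)|$.
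Then, for all $x,\eta\in\RN$ and $t>0$,
\[
 \int_0^t\!\!\int\Delta\,P(y-\eta,s)\,\omega(y,s)\,(t/s)^{1/4}\,dyds
 \le CP(x-\eta,t).
\]
\end{lemma}

\begin{proof}
By scaling, let $t=1$. If $s<1/2$ and $|y-\eta|\le1$, then \eqref{eq:G} gives
\[
 \Delta\le C(s+|y-\eta|)P(x-\eta,1)
 \le Cs^{1/2}\br{y-\eta}s^{\theta/2}P(x-\eta,1).
\]
By \eqref{eq:Pom} with $\alpha=\beta-\theta/2$, this region contributes at most
$CP(x-\eta,1)\int_0^1s^{-3/4}ds$.

In the remaining region, $P(y-\eta,s)\omega(y,s)\le CP(y-\eta,1)\omega(y,1)$
because $\beta\ge\theta$. For $0<t'\le1$ we have
\[
 \min\{P(x-y,t'),P(y-\eta,1)\}\le CP(x-\eta,1).
\]
Indeed, the second entry obeys this bound if $|x-\eta|\le1$ or
$|y-\eta|\ge|x-\eta|/2$. Otherwise $|x-y|\ge|x-\eta|/2\ge1/2$, and the first
entry does. Hence
\[
 \Delta\,P(y-\eta,1)\le CP(x-\eta,1)
 \bigl(P(x-y,1-s)+P(x-y,1)+P(y-\eta,1)\bigr).
\]
By \eqref{eq:Pom}, this region contributes at most
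$CP(x-\eta,1)\int_0^1s^{-1/4}(1-s)^{-\gamma/\theta}ds$.
\end{proof}

\section{Proof of Theorem \ref{th:crit}}\label{sec:crit}
We begin by comparing the quantities in the theorem. Put $H(t):=P(t)*\mu$.

\begin{lemma}\label{lem:comp}
We have $A_T\asymp K_T$, $\ B_T\le M_T\le C(A_T+B_T)$, and
\begin{equation}\label{eq:H}
 VH^{p-1}\le CM_T\,\omega\quad\mbox{in }\RN\times(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $R:=T^{1/\theta}$ and
$m_Q:=r_Q^{\theta-N(p-1)}|x_Q|^{-\gamma}\mu(Q)^p$, and let $f_Q$ be the
$\mu$-average of $f$ over $Q$. By Lemma~\ref{lem:energy}, the left side of
\eqref{eq:A} is comparable to $\sum_{r_Q\le R}m_Qf_Q^p$.
Taking $f=\chi_Q$ gives $K_T\le CA_T$. Conversely, let $f^*$ be the dyadic
maximal function of $f$ with respect to $\mu$. Passing to maximal cubes, we get
\[
 \sum_{r_Q\le R,\ f_Q>\lambda}m_Q\le K_T\,\mu(\{f^*>\lambda\}).
\]
Integration against $p\lambda^{p-1}d\lambda$ and Doob's inequality give
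$A_T\le CK_T$.

The bound $B_T\le M_T$ follows from Fatou's lemma as $t\uparrow T$.
Next, take $f=\chi_{B(x,r)}$ in \eqref{eq:A} if $r\le R$, and cover by balls of
radius $R$ if $r>R$. This gives
\[
 r^{-N}\mu(B(x,r))\le CA_T^n\min\{r,R\}^{-\theta n}(|x|+r)^{\gamma n}
 \qquad(r>0).
\]
For $t<T$ and $r_j:=2^jt^{1/\theta}$, we have
$h(x,t)\le C\sum_{j\ge0}2^{-j\beta}r_j^{-N}\mu(B(x,r_j))$.
The $j$th term is at most $CA_T^n2^{-j(\beta-\gamma n)}Z(x,t)$.
Thus $M_T\le CA_T$ if $\beta>\gamma n$.

Suppose that $\beta\le\gamma n$, that is, $\theta<2$ and
$\gamma\ge\theta(p-1)$. Since $Z$ decreases in $t$, each term with
$r_j\le4(R+|x|)$ is at most $CA_T^n2^{-j\beta}Z(x,t)$.
These terms control the part of $h(x,t)$ that comes from $B(x,2(R+|x|))$,
which is all of it if $T=\infty$. For $y$ outside this ball,
$|x-y|\ge(R+|y|)/2$, and so $G(x-y,t)\le CG(y,T)$. The remaining part is
therefore at most $Ch(0,T)=CB_T^nZ(0,T)\le CB_T^nZ(x,t)$.

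If $\theta<2$, then \eqref{eq:H} follows from $P\le CG$.
If $\theta=2$, we use $P(t)\le CP(t)*G(t)$,
$Z(y,t)\le\br{x-y}t^{\gamma n}Z(x,t)$ and $\beta>\gamma n$ to get
$H\le CM_T^nP(t)*Z(t)\le CM_T^nZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}\,{\rm(i)}]
Integrate Lemma~\ref{lem:nec}\,(i) in $x$ and let $t\uparrow T$.
This gives $(p-1)A_T\le1$. If $\theta=2$, then $M_T\le C$ by
Lemma~\ref{lem:comp}. If $\theta<2$, then $h(y,s)\ge C^{-1}h(x,t)$ for
$|y-x|<t^{1/\theta}$ and $t/4<s<t/2$. Lemma~\ref{lem:nec}\,(i) with $f=1$ then
gives
\[
 h(x,t)\ge(p-1)D[Vh^p](x,t)\ge C^{-1}t(|x|+t^{1/\theta})^{-\gamma}h(x,t)^p,
\]
and again $M_T\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}\,{\rm(ii)}]
Write $A=A_T$, $M=M_T$ and $\sigma:=C_*M^{1/\max\{p,2\}}\in(0,1]$,
with $C_*\ge1$. Then
\begin{equation}\label{eq:sigma}
 (p-1)A\le1-\sigma,\qquad M^{1/p}\le\sigma/C_*,\qquad M\le\sigma^2/C_*^2 .
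\end{equation}
Put $\eps:=\kappa\sigma$ and $\delta:=L\eps$. We shall choose $L$ large, then
$\kappa$ small, and then $C_*$ large, all depending only on
$N,\theta,p,\gamma$. In particular we require
$\delta\le\min\{\beta/4,1/(4p)\}$. The constants $C$ below do not depend on
these choices. Set $G_\delta:=G+\delta P$.

Fix $t_0\in(0,T)$, and define $u_0:=0$ and
$u_{k+1}:=h+D[\chi_{\{t>t_0\}}Vu_k^p]$. We claim that
\begin{equation}\label{eq:ind}
 u_k\le C_1(2/\sigma)^nH\quad\mbox{in }\RN\times(0,T),\qquad
 C_1:=1+\sup(G/P).
\end{equation}
The claim proves (ii). Indeed, $u_k$ increases to the $k$th iterate of
\eqref{eq:main} as $t_0\downarrow0$, and $H<\infty$.

Assume \eqref{eq:ind} for some $k$, and put
$q:=\chi_{\{t>t_0\}}Vu_k^{p-1}$. By \eqref{eq:H} and \eqref{eq:sigma},
\begin{equation}\label{eq:q}
 q\le C\sigma^{-1}M\omega\le\eps\omega
\end{equation}
if $C_*$ is large.

\smallskip
\noindent\emph{Step 1: a majorant of $u_{k+1}$.} Define
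\[
 b(\eta,s):=\int G_\delta(y-\eta,s)q(y,s)\,dy,\qquad
 g(\eta,t):=\exp\int_0^tb(\eta,s)\,ds,
\]
\[
 \overline u(x,t):=\int G_\delta(x-\eta,t)g(\eta,t)\,d\mu(\eta).
\]
By \eqref{eq:G}, \eqref{eq:Pom} and \eqref{eq:q},
\begin{equation}\label{eq:b}
 b(\eta,s)\le\frac{C\eps}s,\qquad
 |b(y,s)-b(\eta,s)|\le\frac{C\eps}s\min\{1,s^{-1/\theta}|y-\eta|\}.
\end{equation}
Since $b=0$ for $s<t_0$, the function $g(\cdot,t)$ is bounded.
Using $G(x-y,t-s)\le G(x-\eta,t)+\Delta$ and Lemma~\ref{lem:kernel}, we obtain
\begin{align*}
 &G(x-\eta,t)+\int_0^t\!\!\int G(x-y,t-s)q(y,s)G_\delta(y-\eta,s)g(\eta,s)\,dyds\\
 &\qquad\le G(x-\eta,t)\Bigl(1+\int_0^tb(\eta,s)g(\eta,s)\,ds\Bigr)
 +C\eps g(\eta,t)P(x-\eta,t)\\
 &\qquad\le G_\delta(x-\eta,t)g(\eta,t)
\end{align*}
if $L$ is large. Integration against $\mu$ gives
$h+D[q\overline u]\le\overline u$. Since $u_{j+1}\le h+D[qu_j]$ for $j\le k$,
induction on $j$ shows that
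\begin{equation}\label{eq:ubar}
 u_k\le u_{k+1}\le\overline u .
\end{equation}

\noindent\emph{Step 2: an estimate for the growth factor.}
Fix $x\in\RN$ and $t<T$. For $0\le s\le t$, set
\[
 w:=P(x-\cdot,t),\qquad f:=g(\cdot,t),\qquad
 \psi_s:=\frac f{g(\cdot,s)}=\exp\int_s^tb(\cdot,r)\,dr .
\]
The numbers $X:=\int f^pw\,d\mu$ and $Y:=\int fw\,d\mu$ are finite and positive.
For $s>0$ let $\rho(y,s):=\min\{\br ys,t/s\}$. Integrating \eqref{eq:b} in time
gives
\[
 |\log\psi_s(y)-\log\psi_s(\eta)|\le C\eps\log\rho(y-\eta,s).
\]
Hence, if $L$ is large, both $\psi_s(y)/\psi_s(\eta)$ and
$(\psi_s(\eta)/\psi_s(y))^{p-1}$ are at most $\rho(y-\eta,s)^\delta$. Put
\[
 \widehat G:=\rho^\delta G_\delta,\qquad F(s):=\widehat G(s)*(f\mu).
\]
By \eqref{eq:ubar} we have $\psi_su_k(s)\le F(s)$, and therefore
\begin{equation}\label{eq:qF}
 q(y,s)\psi_s(y)^{p-1}\le V(y)F(y,s)^{p-1}.
\end{equation}
Multiply the identity $f^{p-1}-1=(p-1)\int_0^tb\,\psi_s^{p-1}ds$ by $fw$ and
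integrate against $\mu$. The result is
\[
 X-Y=(p-1)\int_0^t\!\!\iint q(y,s)G_\delta(y-\eta,s)\psi_s(\eta)^{p-1}
 f(\eta)w(\eta)\,d\mu(\eta)dyds .
\]
Insert $w(\eta)\le w(y)+|w(y)-w(\eta)|$. For the first term, use
$G_\delta(y-\eta,s)\psi_s(\eta)^{p-1}\le\widehat G(y-\eta,s)\psi_s(y)^{p-1}$
and \eqref{eq:qF}. For the second, use $\psi_s\le f$, \eqref{eq:q} and
Lemma~\ref{lem:kernel}. With $\|\cdot\|$ denoting the norm of
$L^p(\RN\times(0,t);Vdyds)$, we find
\begin{equation}\label{eq:XY}
 X-Y\le(p-1)\|w^{1/p}F\|^p+C\eps X .
\end{equation}

\noindent\emph{Step 3: use of \eqref{eq:A}.}
Since $w(y)^{1/p}\le w(\eta)^{1/p}+|w(y)-w(\eta)|^{1/p}$, we have
$w^{1/p}F\le F_1+F_2$, where $F_1(s):=\widehat G(s)*(w^{1/p}f\mu)$ and
\[
 F_2(y,s):=\int\widehat G(y-\eta,s)|w(y)-w(\eta)|^{1/p}f(\eta)\,d\mu(\eta).
\]
As $\delta\le\beta/4$, we have $\rho^\delta-1\le C\delta\br ys^{\beta/2}$, and so
$\widehat G\le G+C\delta P_{\beta/2}$. Lemma~\ref{lem:energy} and \eqref{eq:A}
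give
\[
 \|F_1\|\le(1+C\delta)\|S(s)(w^{1/p}f\mu)\|\le(1+C\delta)(AX)^{1/p}.
\]
We also have $\widehat G\le C(t/s)^\delta P$. By H\"older's inequality and
\eqref{eq:H},
\[
 V(y)F_2(y,s)^p\le CM\omega(y,s)(t/s)^{p\delta}
 \int P(y-\eta,s)|w(y)-w(\eta)|f(\eta)^p\,d\mu(\eta).
\]
Since $p\delta\le1/4$, Lemma~\ref{lem:kernel} gives $\|F_2\|^p\le CMX$.
Now \eqref{eq:XY} and \eqref{eq:sigma} yield
\[
 X-Y\le\bigl(1-\sigma+C(\eps+\delta+M^{1/p})\bigr)X\le(1-\sigma/2)X,
\]
provided that $\kappa$ is small and $C_*$ is large. Thus $X\le2Y/\sigma$.
H\"older's inequality gives $Y^p\le XH(x,t)^{p-1}$, so
$Y\le(2/\sigma)^nH(x,t)$. Finally, $u_{k+1}(x,t)\le\overline u(x,t)\le C_1Y$.
This is \eqref{eq:ind} for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}\,{\rm(iii)}]
By (i), (ii) and homogeneity, $\Lambda_T\asymp(A_T+M_T)^{-n}$.
By Lemma~\ref{lem:comp}, $A_T+M_T\asymp K_T+B_T$.
\end{proof}

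\section{Proofs of Theorems \ref{th:exact} and \ref{th:transfer}}\label{sec:exact}
In this section and the next two, constants may depend on the data.

\begin{proof}[Proof of Theorem \ref{th:exact}]
Theorem~\ref{th:crit}\,(i) gives $\le$ in \eqref{eq:exact} for every $\mu$.
If $M_0(\mu)=0$ and $(p-1)\lambda^{p-1}A_0(\mu)<1$, then $\lambda\mu$ satisfies
the condition of Theorem~\ref{th:crit}\,(ii) for small $T$.
This proves the first assertion.

In cases (a) and (b), call a point $z$ critical if $z=0$ or $p=p_F$.
Suppose that $\nu$ has an atom at a critical point $z$.
Then $\|G(\cdot-z,t)\|_V^p\ge C^{-1}/t$ for small $t$, and $f=\chi_{\{z\}}$
shows that $A_0(\mu)=\infty$. So both sides of \eqref{eq:exact} vanish.

If there is no such atom, we show that $M_0(\mu)=0$.
Since $\gamma<\theta$, we may assume $\phi=0$. Let $t_j\to0$, and suppose that
$x_j\to z\in\RN$ or $|x_j|\to\infty$. The numbers
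$m_j:=t_j^{N/\theta}h(x_j,t_j)$ are bounded. By dominated convergence, they
tend to $0$ unless $x_j$ converges to an atom of $\nu$.
In case (a), the expression in the definition of $M_T$ equals
$\br{x_j}{t_j}^{-\gamma}m_j^{p-1}$. If $z$ is an atom, then $\gamma>0$ and
$z\ne0$, and the first factor tends to $0$.
In case (b), $\nu$ has no atoms and the expression equals
$(|x_j|+t_j^{1/\theta})^{-\gamma}m_j^{p-1}$. This tends to $0$ unless $z=0$.
If $z=0$, then $h(x_j,t_j)$ is bounded, and the expression is
$O(t_j^{1-\gamma/\theta})$. Thus $M_0(\mu)=0$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Let $(V_1,V_2)$ be $(V,1)$ or $(1,V)$. Take a compact neighborhood $E$ of
$\supp\nu$ with $0\notin E$. Let $k$ be a uniformly continuous function,
bounded between positive constants, with $k=(V_1/V_2)^n$ on $E$.
We claim that if the problem with potential $V_1$ and datum $\nu$ has a local
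solution, then so does the problem with potential $V_2$ and datum
$\lambda^{2n+2}k\nu+\phi$, for every $0<\lambda<1$ and every bounded
$\phi\ge0$. Applied to multiples of $\nu$ and of $|x|^{-\gamma n}\nu$, the
claim gives
\[
 \Lambda(\nu+\phi)\le\Lambda(\nu)\le\Lambda^F(|x|^{-\gamma n}\nu)
 \le\Lambda(\nu+\phi),
\]
which is the theorem.

Let $u$ be the minimal solution for $V_1$ and $\lambda\nu$.
By Lemma~\ref{lem:nec}\,(ii), $u\le CS(t)\nu$ on some interval $(0,T)$.
Hence $u$ is bounded outside $E$. Integrating the equation in $x$, we also get
$V_1u^p\in L^1(\RN\times(0,T))$. Choose $d>0$ such that $\lambda k(y)\le k(x)$
for $|x-y|<d$. Since $G(x-y,\cdot)\le Cd^{-N}$ for $|x-y|\ge d$, there is $C_2$
with
\[
 \lambda S(t)(\lambda k\nu)+\lambda D[kV_1u^p]\le ku+C_2 .
\]
Put $v:=\lambda^{2n}ku+C_2+\|\phi\|_\infty+1$.
We have $(a+b)^p\le\lambda^{-1}a^p+Cb^p$ for $a,b\ge0$, and $V_2k^p=kV_1$
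on $E$. Outside $E$, the function $v$ is bounded. Therefore
$V_2v^p\le\lambda^{2n+1}kV_1u^p+CV_2$. By \eqref{eq:PV},
\[
 S(t)(\lambda^{2n+2}k\nu+\phi)+D[V_2v^p]
 \le\lambda^{2n}ku+C_2+\|\phi\|_\infty+Ct^{1-\gamma/\theta}\le v
\]
for small $t$. This proves the claim.
\end{proof}

\section{Proof of Theorem \ref{th:profile} for $p=p_F$ and $p=p_\gamma$}\label{sec:log}
We start with two reductions, which are used again in the next section.
Let $\Phi=\varphi$ if $p=p_F$ and $\Phi=|x|^{-\theta n}$ if $p>p_F$.
For $0<r<|z|$, let $\nu_r$ be the restriction of $\Phi(\cdot-z)$ to $B(z,r)$.
Theorem~\ref{th:transfer} with $\gamma=0$ gives
$\Lambda^F(\nu_r)=\Lambda^F(\Phi)$. Applying the theorem again with the given
$\gamma$ and letting $r\to0$, we obtain
\begin{equation}\label{eq:freeze}
 \Lambda(\Phi(\cdot-z)+\phi)=|z|^{\gamma n}\Lambda^F(\Phi)
 \qquad(z\ne0,\ 0\le\phi\in L^\infty).
\end{equation}
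The following lemma deals with the threshold value itself.

\begin{lemma}\label{lem:end}
Let $V_z:=V$ if $z=0$ and $V_z:\equiv|z|^{-\gamma}$ if $z\ne0$.
Let $m,\delta>0$ satisfy $\delta':=\delta p(m+1)<1-\gamma/\theta$.
Suppose that a function $w\ge0$ satisfies
\[
 w\ge S(t)\mu+D[(1+t^\delta)V_zw^p],\qquad w\le C|x-z|^{-m}
\]
for small $t$. Then \eqref{eq:main} with datum $\mu+C_0$ has a local solution
for every $C_0\ge0$.
\end{lemma}

\begin{proof}
Let $v:=w+C_0+1$ and $t\le1$. By convexity,
$v^p\le(1+t^\delta/3)w^p+Ct^{-\delta(p-1)}$.
For a small $\kappa>0$, we have $V\le(1+t^\delta/3)V_z$ where
$|x-z|\le\kappa t^\delta$, and $v\le Ct^{-\delta m}$ elsewhere. Hence
\[
 Vv^p\le(1+t^\delta)V_zw^p+Ct^{-\delta'}V .
\]
By \eqref{eq:PV}, $D[t^{-\delta'}V]\le Ct^{1-\gamma/\theta-\delta'}$.
So $v$ is a supersolution for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}\,{\rm(ii)}]
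Write $a=a_\gamma$ and $\tau=\log(1/t)$, and note that $np=n+1$.
By scaling, and since $V$ and $G$ are radially nonincreasing,
\begin{equation}\label{eq:Gnorm}
 \|G(\cdot-\eta,t)\|_V^p\le\|G(\cdot,t)\|_V^p=a/t .
\end{equation}

\noindent\emph{Nonexistence.}
For $0\le k<n/p$, let $f:=(\log(e+|x|^{-1}))^k$ and $j:=n-kp$.
Uniformly in $k$,
\[
 \int f^p\varphi\,dx=\frac{s_N}j+O(1),\qquad
 \int_{B(0,r)}f\varphi\,dx=\frac{s_N+o(1)}{n-k}\Bigl(\log\frac1r\Bigr)^{k-n}
 \quad(r\to0).
\]
Take $r=t^{1/\theta}/\tau$. Then $\log(1/r)\sim\tau/\theta$ and
$\|\inf_{|\eta|\le r}G(\cdot-\eta,t)\|_V^p=(a+o(1))/t$ as $t\to0$.
Thus, given $\eps>0$, there is $T_\eps\in(0,1)$ independent of $k$ such that
\[
 \|S(t)(f\varphi)\|_V^p\ge(1-\eps)\frac at
 \Bigl(\frac{s_N}{n-k}\Bigr)^p\Bigl(\frac\tau\theta\Bigr)^{-1-j}
 \qquad(t<T_\eps).
\]
For $T<T_\eps$ we have $\int_0^T\tau^{-1-j}dt/t=j^{-1}(\log(1/T))^{-j}$.
Let $k\uparrow n/p$, so that $j\to0$ and $n-k\to1/p$. We obtain
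$A_T(\varphi)\ge(1-\eps)\theta ap^ps_N^{p-1}$. Hence
$(p-1)A_0(\varphi)\ge c_\gamma^{1-p}$. By Theorem~\ref{th:crit}\,(i), there is
no local solution for $c>c_\gamma$.

\smallskip
\noindent\emph{Existence.}
It suffices to treat $c=c_\gamma$. Let $y_*:=(p(p-1)a)^{-n}$. Then
\[
 ay_*^{p-1}=n/p,\qquad c_\gamma s_N\theta^n/n=(1-1/p)y_* .
\]
Split $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the restriction to
$|x|<t^{1/\theta}$. Then $\|\varphi_1\|_1\le s_Nn^{-1}(\tau/\theta)^{-n}$.
By Jensen's inequality and \eqref{eq:PV}, for small $t$,
\[
 \|S(t)\varphi_2\|_V^p\le C\int_{|x|>t^{1/\theta}}|x|^{-\gamma}\varphi^p\,dx
 \le Ct^{-1}\tau^{-(n+1)p}.
\]
Minkowski's inequality and \eqref{eq:Gnorm} now give
\[
 \|S(t)(c_\gamma\varphi)\|_V\le(a/t)^{1/p}y_*\tau^{-n}(1-1/p+C/\tau).
\]
Fix $\delta>0$. Let $w_0:=0$,
$w_{i+1}:=S(t)(c_\gamma\varphi)+D[(1+t^\delta)Vw_i^p]$ and
\[
 y(t):=y_*\tau^{-n}(1+\tau^{-1/2}).
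\]
By Minkowski's inequality and \eqref{eq:Gnorm}, the bound
$\|w_i(t)\|_V\le(a/t)^{1/p}y(t)$ on $(0,T)$ passes from $i$ to $i+1$ if
\begin{equation}\label{eq:ode}
 y_*\tau^{-n}\Bigl(1-\frac1p+\frac C\tau\Bigr)
 +a\int_0^t\frac{1+s^\delta}{(1-s/t)^{1/p}}\,y(s)^p\,\frac{ds}s\le y(t)
 \qquad(0<t<T).
\end{equation}
The function $y$ is increasing, and
$\int_0^t[(1+s^\delta)(1-s/t)^{-1/p}-1]\,ds/s\le C$.
So the second term of \eqref{eq:ode} equals
\[
 a\int_0^ty(s)^p\frac{ds}s+O(\tau^{-n-1})
 =y_*\tau^{-n}\Bigl(\frac1p+\frac n{n+1/2}\,\tau^{-1/2}+O(\tau^{-1})\Bigr).
\]
Since $n/(n+1/2)<1$, inequality \eqref{eq:ode} holds for small $T$.

The limit $w:=\lim w_i$ satisfies
$w=S(t)(c_\gamma\varphi)+D[(1+t^\delta)Vw^p]$ and
\[
 \|w(t)\|_1\le c_\gamma\|\varphi\|_1+2a\int_0^Ty(s)^p\frac{ds}s<\infty .
\]
Convolution preserves the class of nonnegative radially nonincreasing
functions. Hence $w(t)$ belongs to this class, and $w\le C|x|^{-N}$.
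For small $\delta$, Lemma~\ref{lem:end} with $z=0$ gives a local solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}\,{\rm(i)}]
Part (ii) with $\gamma=0$ gives $\Lambda^F(\varphi)=c_0$.
So \eqref{eq:freeze} excludes $c>c_0$. For $c=c_0$, let $w$ be the function
just constructed, with $\gamma=0$ and $\delta$ small, and apply
Lemma~\ref{lem:end} to $|z|^{\gamma n}w(x-z,t)$.
\end{proof}

\section{Proof of Theorem \ref{th:profile} for $p>p_F$}\label{sec:power}
The assertions for $c\ne\ell_*$ follow from \eqref{eq:freeze}.
For $c=\ell_*$ we use the following Liouville theorem, due to Farina \cite{Fa}
for $\theta=2$ and to D\'avila, Dupaigne and Wei \cite{DDW} for $\theta<2$.
(The case $N=1$, $\theta=2$ is immediate by concavity.)
\emph{In the Joseph--Lundgren subcritical range, no bounded positive classical
solution of $(-\Delta)^{\theta/2}v=v^p$ in $\RN$ is stable.}
Here stable means that
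$p\int v^{p-1}\zeta^2dx\le\|(-\Delta)^{\theta/4}\zeta\|_2^2$ for all
$\zeta\in C_c^\infty(\RN)$.

For $\ell<\ell_*$, let $U_\ell$ be the minimal solution of the Fujita equation
with datum $\ell|x|^{-\theta n}$. Like its iterates, it is radially
nonincreasing and satisfies $U_\ell(x,t)=t^{-n}U_\ell(t^{-1/\theta}x,1)$.
In particular it is global. By Lemma~\ref{lem:nec}\,(ii), $U_\ell(\cdot,1)$ is
bounded, and so $U_\ell$ is continuous for $t>0$.

\begin{lemma}\label{lem:bdd}
In the Joseph--Lundgren subcritical range,
$U_\ell(x,t)\le C(|x|+t^{1/\theta})^{-\theta n}$ with $C$ independent of
$\ell<\ell_*$.
\end{lemma}

\begin{proof}
The function $U_\ell(t)$ is itself the datum of a global solution.
By radial monotonicity and Theorem~\ref{th:crit}\,(i),
$U_\ell(x,t)\le C[S(|x|^\theta)U_\ell(t)](0)\le C|x|^{-\theta n}$.
It remains to bound $U_\ell(0,1)$.

Suppose that $\alpha_j:=U_{\ell_j}(0,1)\to\infty$. Put
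$\eps_j:=\alpha_j^{1-p}$, choose $\ell_j'\in(\ell_j,\ell_*)$, and set
\[
 v_j(x,t):=\alpha_j^{-1}U_{\ell_j}(\eps_j^{1/\theta}x,1+\eps_jt),\qquad
 W_j(x,t):=(U_{\ell_j'}-U_{\ell_j})(\eps_j^{1/\theta}x,1+\eps_jt).
\]
By self-similarity, both functions satisfy
\begin{equation}\label{eq:ss}
 W((1+\eps_jt)^{1/\theta}x,t)=(1+\eps_jt)^{-n}W(x,0).
\end{equation}
For large $j$, the $v_j$ are uniformly bounded solutions of the Fujita equation
for $t\ge-1$, so the $v_j(\cdot,0)$ are equicontinuous. By \eqref{eq:ss}, a
subsequence converges locally uniformly to a solution $v$ that is independent
of $t$, with $0\le v\le v(0)=1$. By standard regularity, $v$ is a positive
classical solution of $(-\Delta)^{\theta/2}v=v^p$. Hence it is not stable.

Let $\Sigma(t)$ be the semigroup generated by
$-(-\Delta)^{\theta/2}+pv^{p-1}$. It is self-adjoint and dominates $S(t)$.
Take $\zeta$ violating stability, with support in a ball $B$ centered at $0$.
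By the spectral theorem, $\int\zeta\,\Sigma(t)\zeta\,dx\to\infty$, and so
$\int_B\Sigma(t)\chi_B\,dx\to\infty$.
Since $\Sigma(t+1)\chi_B\ge S(1)\Sigma(t)\chi_B$, there is $t_1>0$ with
$\Sigma(t_1)\chi_B\ge3$ on $2B$.

The function $W_j$ is positive and continuous, and by convexity
$W_j\ge S(t)W_j(0)+D[pv_j^{p-1}W_j]$. The potentials $pv_j^{p-1}$ are uniformly
bounded and converge locally uniformly to $pv^{p-1}$. Thus the bounded solution
of $Y=S(t)\chi_B+D[pv_j^{p-1}Y]$, given by its Neumann series, converges to
$\Sigma(t_1)\chi_B$ uniformly on $2B$ at time $t_1$. For large $j$ we conclude
that
\[
 \inf_{2B}W_j(\cdot,t_1)\ge2\inf_BW_j(\cdot,0)>0 .
\]
However, \eqref{eq:ss} gives $\inf_{2B}W_j(\cdot,t_1)\le\inf_BW_j(\cdot,0)$ for
large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}\,{\rm(iii)} for $c=\ell_*$]
The limit $U:=\lim_{\ell\uparrow\ell_*}U_\ell$ solves the Fujita equation with
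datum $\ell_*|x|^{-\theta n}$ and obeys the bound of Lemma~\ref{lem:bdd}.
So $U$ is continuous for $t>0$. By Dini's theorem and the decay at infinity,
$U_\ell(\cdot,1)\to U(\cdot,1)$ uniformly. Given $\delta>0$, fix $\ell<\ell_*$
such that $p(U^{p-1}-U_\ell^{p-1})\le\delta/(4t)$, and set
\[
 W:=U-U_\ell,\qquad w:=U+t^\delta W .
\]
Since $(\ell/\ell_*)U$ is a supersolution with datum $\ell|x|^{-\theta n}$,
we have $W\ge(1-\ell/\ell_*)U$. Multiply
$W(t)=S(t-s)W(s)+\int_s^tS(t-r)(U^p-U_\ell^p)(r)\,dr$ by $\delta s^{\delta-1}$
and integrate over $0<s<t$. This gives
\[
 w=S(t)(\ell_*|x|^{-\theta n})
 +D\bigl[U^p+t^\delta(U^p-U_\ell^p)+\delta t^{\delta-1}W\bigr].
\]
For small $t$, the bounds $w\le(1+t^\delta)U$ and $U^{p-1}\le C/t$ imply
$p(w^{p-1}-U_\ell^{p-1})\le\delta/(2t)$ and $w^p\le CW/t$. Therefore
\begin{align*}
 w^p&\le U^p+pw^{p-1}t^\delta W
 \le U^p+t^\delta(U^p-U_\ell^p)+\tfrac\delta2t^{\delta-1}W,\\
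 t^{2\delta}w^p&\le\tfrac\delta2t^{\delta-1}W
\end{align*}
for small $t$. Thus $w\ge S(t)(\ell_*|x|^{-\theta n})+D[(1+t^{2\delta})w^p]$ and
$w\le C|x|^{-\theta n}$. If $\delta$ is small, Lemma~\ref{lem:end} applies to
$|z|^{\gamma n}w(x-z,t)$, with $2\delta$ in place of $\delta$.
\end{proof}

\section{Dependence on the singular point and the existence time}\label{sec:zT}
For $p\le p_F$, the amplitudes allowed in \cite[Theorem 1.1]{HT} depend on both
$z$ and $T$. Theorem~\ref{th:crit}\,(iii) gives their true order.

\begin{theorem}\label{th:zT}
Let $\gamma>0$, $z\ne0$ and $0<T\le\infty$. Then
\begin{align*}
 \Lambda_T(\delta_z)&\asymp\Bigl(\int_0^Tt^{-\frac{N(p-1)}\theta}
 (|z|+t^{1/\theta})^{-\gamma}dt+B_T(\delta_z)\Bigr)^{-n}&&\mbox{if }p<p_F,\\
 \Lambda_T(\varphi(\cdot-z))&\asymp|z|^{\gamma n}
 \bigl(\log(e+\min\{|z|,T^{1/\theta}\})\bigr)^{-n}&&\mbox{if }p=p_F .
\end{align*}
\end{theorem}

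\begin{proof}
Every dyadic cube that meets $B(z,|z|/2)$ satisfies
$|x_Q|\asymp|z|+r_Q$. This and Theorem~\ref{th:crit}\,(iii) give the first
formula.

Let $p=p_F$, $\mu:=\varphi(\cdot-z)$, $R:=T^{1/\theta}$ and
$J:=|z|^{-\gamma}\log(e+\min\{|z|,R\})$.
By Theorem~\ref{th:profile}\,(i), $\Lambda_T(\mu)\le c_0|z|^{\gamma n}$.
Moreover, $\|S(t)\mu\|_V^p\ge C^{-1}|z|^{-\gamma}/t$ for $1\le t\le|z|^\theta$.
Taking $f=1$ in \eqref{eq:A} and using Theorem~\ref{th:crit}\,(i), we conclude
that $\Lambda_T(\mu)\le CJ^{-n}$.

For the converse, note that $1/\Lambda_T$ is subadditive, since a convex
combination of solutions is a supersolution. Write $\mu=\mu_1+\mu_2$, where
$\mu_1$ is the restriction to $B(z,|z|/2)$.
For the Fujita equation, $A_{T_0}(\varphi)<\infty$ for some $T_0>0$, by
Theorems~\ref{th:profile}\,(ii) and \ref{th:crit}\,(i). This quantity is
translation invariant. So, by Lemma~\ref{lem:comp} with $\gamma=0$, the cubes
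with $r_{Q'}^\theta\le T_0$ contribute at most $C|z|^{-\gamma}$ to
$K_T(\mu_1)$. Each larger side length $r\le R$ contributes at most
$C(|z|+r)^{-\gamma}$, because $\mu_1$ has bounded mass.
Hence $K_T(\mu_1)\le CJ$. If $T<\infty$, then
$[S(T)\mu_1](0)\le C(|z|+R)^{-N}$, so $B_T(\mu_1)\le C|z|^{-\gamma}$.
Thus $\Lambda_T(\mu_1)\ge C^{-1}J^{-n}$.

Finally, $\mu_2\le C|z|^{-\gamma n}\mu_0$ with
$\mu_0:=|x|^{-(\theta-\gamma)n}$, since $N=\theta n$.
The summands in $K_\infty(\mu_0)$ are comparable to
$(r_{Q'}/|x_{Q'}|)^\theta\mu_0(Q')$. Their sum over $Q'\subset Q$ is at most
\[
 C\int_Q\log(2+r_Q/|x|)\,d\mu_0\le C\mu_0(Q).
\]
Hence $\Lambda_T(\mu_2)\ge C^{-1}|z|^{\gamma n}\ge C^{-1}J^{-n}$.
\end{proof}

\begin{remark}
The term $B_T$ cannot be omitted in the fractional case.
Let $\theta<2$ and $\gamma>(N+\theta)(p-1)$. Then Theorem~\ref{th:zT} gives
$\Lambda_1(\delta_z)\asymp|z|^{N+\theta}$ for $|z|\ge1$, which is
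$o(|z|^{\gamma n})$ as $|z|\to\infty$. The obstruction is the mass carried to
the origin by the tail of $G$. In this range, therefore, the constant $c_*$ in
Theorem~7.1 of the February 2021 version of \cite{HT} cannot be independent
of~$z$.
\end{remark}

\end{document}
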